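\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Vacuumless cosmic strings in nonlinear Brans-Dicke theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
Vacuumless global and gauge strings are analysed with the full Brans-Dicke equations for $\omega>-3/2$. No static network of global strings, and no static or inflating array of parallel gauge or global strings, is complete in the Einstein frame, even if horizons are allowed. The same holds in the physical frame for $\omega>-21/16$. For every $\omega>-3/2$ a single straight string ends in a singularity at an explicitly bounded proper radius. An exact force law shows that all static straight strings attract for $\omega\le-1/2$, that global strings with the usual cut off repel at every radius for $\omega\ge(3n+2)/4$, where $V\sim f^{-n}$, and that gauge strings attract as long as their radial pressure is non-negative.

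\section{Introduction}

Phase transitions in the early universe can leave behind domain walls, strings and monopoles~\cite{Kibb,VS}. The simplest models contain scalar fields $\chi^a$ whose potential depends only on $f=(\chi^a\chi^a)^{1/2}$. Two components give global strings, and gauging their rotation symmetry gives gauge strings. Cho and Vilenkin~\cite{CV1} noticed that such defects exist even when the potential has no minimum, as for
\begin{equation}
V(f)=\frac{\lambda M^{4+n}}{M^n+f^n},\tag{1.1}
\end{equation}
and called them vacuumless.

In General Relativity (GR), numerical solutions indicate that static vacuumless strings are singular at a finite distance from the core~\cite{CV2}. It was suggested there that expansion along the string might replace the singularity by a horizon, as it does for ordinary global strings~\cite{Greg}. Runaway potentials and light scalar partners of the graviton both occur in supersymmetric models, so it is natural to ask the same questions in Brans-Dicke (BD) theory~\cite{BD}. Sen~\cite{Sen} did so in the weak field approximation. He concluded that both kinds of string can either attract or repel, and left the nonlinear problem open.

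Here we treat the nonlinear problem analytically. We show that regular and complete configurations are ruled out without any assumption of axial symmetry or of asymptotic behaviour, and that de Sitter expansion along the strings does not help. We also find conditions that fix the sign of the force at any field strength. Section 2 recalls the earlier work. Section 3 deals first with strings in arbitrary positions, then with a single straight string, and then with the force in the global and gauge cases. Section 4 contains our conclusions.

\section{A brief review of earlier results}

Let $\delta=\lambda^{-1/2}M^{-1}$ be the core radius and $R$ the cut off set by the nearest string, where one imposes $f'(R)=0$~\cite{CV2}. In flat space a global string has
\begin{equation}
f\propto r^{p},\qquad p=\frac{2}{n+2},\qquad \delta\ll r\ll R.\tag{2.1}
\end{equation}
Outside the core of a gauge string, and for $r\ll R/\ln^{1/2}(R/\delta)$, the gradient energy dominates:
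\begin{equation}
f=a\ln(r/\delta)+{\rm const},\qquad T^r_r=\frac{a^2}{2r^2}.\tag{2.2}
\end{equation}
Our signature is $(-+++)$. In linearized GR the first string repels and the second attracts~\cite{CV2}.

In the linearized BD solutions of~\cite{Sen}, the sign of the force can be reversed by choosing an integration constant in the scalar field. That constant is not free once the axis is required to be regular. Also, the scalar equation was integrated there with the spherical operator $\partial_r^2+2r^{-1}\partial_r$ in place of the cylindrical one. Corrected weak field formulae are given in sections 3.4 and 3.5.

The closest nonlinear results are the following. Dando and Gregory~\cite{DG} proved that an ordinary, cylindrically symmetric, static global string is singular in dilaton gravity. By integrating the dilaton equation they also excluded a regular horizon around an inflating string for a range of couplings that includes BD theory with $\omega=-1$. A similar integration excludes regular stationary axisymmetric solutions inside a cosmological horizon in BD theory with $\Lambda>0$~\cite{Bhat}. Without spatial symmetry, Reiris~\cite{Reir}, building on Case~\cite{Case}, combined weighted Laplacian comparison with a maximum principle to exclude complete static Einstein-scalar solutions; see~\cite{CFMR} for sigma models. The no-go theorems in~\cite{Reir} use a positive lower bound or a convexity condition on the potential, whereas (1.1) tends to zero and has a maximum at the origin. We borrow the method of these papers. The new ingredient in section 3.2 is a function that confines the argument to the region where $f$ is bounded.

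\section{Vacuumless strings in the full BD theory}

\subsection{Field equations}

We absorb $8\pi$ into the BD field, so that $1/\phi$ plays the role of $8\pi G$, and use the Lagrangian
\[
{\cal L}=\tfrac12\phi{\cal R}-\frac{\omega}{2\phi}(\nabla\phi)^2-\tfrac12|{\cal D}\chi|^2-V(f)-\tfrac14F^2 .
\]
Throughout, $\phi>0$ and
\[
c=\frac1{2\omega+3}>0,\qquad V>0,\qquad \eta(f)\equiv-\frac{f}{V}\frac{dV}{df}\ge0,
\]
and $V$ is a $C^2$ function of the $\chi^a$. The potential (1.1) with $n\ge2$ meets these conditions and has $\eta<n$. The field equations give
\begin{gather}
\phi R_{\mu\nu}=T_{\mu\nu}-\tfrac12(1-c)Tg_{\mu\nu}+\frac\omega\phi\,\phi_{,\mu}\phi_{,\nu}+\phi_{;\mu\nu},\tag{3.1}\\
\Box\phi=cT=-c\,(|{\cal D}\chi|^2+4V),\qquad \tfrac12\Box f^2=|{\cal D}\chi|^2-\eta V .\tag{3.2}
\end{gather}
The gradient terms cancel in the combination $\psi=\phi+\frac12cf^2$:
\begin{equation}
\Box\psi=-c\,(4+\eta)V<0 .\tag{3.3}
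\end{equation}
This is the balance law for the scale current, which is familiar from scale invariant cosmology, where the right side vanishes~\cite{FHR}.

We call $g$ the physical metric. The Einstein frame metric is $\tilde g=\phi g$, and we put $s=-\ln\phi$. With all contractions taken with $\tilde g$,
\begin{gather}
\tilde R_{\mu\nu}=\frac{s_{,\mu}s_{,\nu}}{2c}+e^{s}{\cal D}_\mu\chi^a{\cal D}_\nu\chi^a+e^{2s}V\tilde g_{\mu\nu}+F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14F^2\tilde g_{\mu\nu},\tag{3.4}\\
\tilde\Box s=c\,(e^s|{\cal D}\chi|^2+4e^{2s}V),\qquad
\tilde\Box\psi+\nabla s\cdot\nabla\psi=-c\,e^s(4+\eta)V.\tag{3.5}
\end{gather}

\subsection{Strings in arbitrary positions}

Consider a solution with
\begin{equation}
g=N^2\gamma+h ,\tag{3.6}
\end{equation}
where $h$ is a Riemannian metric on a connected manifold $\Sigma$ of dimension $4-m$, and $N$, $\phi$ and the matter fields are defined on $\Sigma$. We allow two cases.
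\begin{itemize}
\item $m=1$, $\gamma=-dt^2$, with no gauge field. This is the general static configuration of global strings, loops, walls or monopoles.
\item $m=2$, $\gamma=-dt^2+e^{2Ht}dz^2$ with $H\ge0$, and with an arbitrary magnetic field on $\Sigma$. This describes any array of parallel gauge or global strings, static or inflating.
\end{itemize}
$\Sigma$ may have a boundary made of regular horizons, where $N=0$, $dN\neq0$ and all fields are regular. A degenerate horizon lies at infinite distance and needs no separate treatment.

In this subsection distances refer to $\tilde h=\phi h$ unless stated otherwise, and $\tilde N=\sqrt\phi\,N$. For an interior point $x$, let $D$ be the infimum of the lengths of curves from $x$ that leave every compact subset of $\Sigma$. We call it the distance to the edge. Horizons belong to $\Sigma$ and are not part of the edge. Closed balls about $x$ of radius less than $D$ are compact, and $\Sigma$ is complete exactly when $D=\infty$. The compact case is included in this convention.

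\medskip\noindent{\it Focusing.} The components of the Ricci tensor along $\Sigma$ are
\[
\tilde R_{ij}={\rm Ric}(\tilde h)_{ij}-m\nabla_i\nabla_j\tilde N/\tilde N .
\]
By (3.4) they are finite on a horizon, so $\nabla_i\nabla_j\tilde N=0$ there and the horizon is totally geodesic. A shortest path from $x$ is then also a geodesic of the double of $\Sigma$. If it touched a horizon before its end point it would be tangent to it, and hence contained in it. So this does not happen.

Let $\rho$ be the distance from $x$, and let $\vartheta=\tilde\Box\rho=\Delta\rho+m\tilde N_{,\rho}/\tilde N$. The Riccati equation along a shortest path reads
\[
\vartheta_{,\rho}=-|\nabla^2\rho|^2-m(\tilde N_{,\rho}/\tilde N)^2-\tilde R_{\rho\rho}.
\]
The first two terms contain $(3-m)+m=3$ squares. The magnetic contribution to $\tilde R_{\rho\rho}$ is non-negative when $m=2$. Hence
\begin{equation}
\vartheta_{,\rho}\le-\tfrac13\vartheta^2-Q,\qquad Q=\frac{s_{,\rho}^2}{2c}+e^{2s}V,\tag{3.7}
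\end{equation}
and in particular $\tilde\Box\rho\le3/\rho$. This is the weighted Laplacian comparison of~\cite{Qian}. The $tt$ component of (3.4) gives
\begin{equation}
\tilde\Box\ln\tilde N=(m-1)H^2/\tilde N^2-\tilde R^t_t\ge-e^{2s}V.\tag{3.8}
\end{equation}

\medskip\noindent{\it Distance to the edge.} Write $\psi_x=\psi(x)$ and define
\[
u=(2\psi_x-\psi)\,e^{s/2},\qquad V_x=V\big(2\sqrt{\psi_x/c}\,\big),\qquad b^2=\frac{16\psi_x^3}{cV_x}.
\]
Equations (3.5) give
\[
\tilde\Box u=u\left(\tfrac12\tilde\Box s+\tfrac14|\nabla s|^2\right)+c\,e^{3s/2}(4+\eta)V .
\]
Where $u>0$ we have $0<\psi<2\psi_x$. There $f^2<4\psi_x/c$, so $V\ge V_x$, and also $e^{s/2}>u/(2\psi_x)$. Since $\tilde\Box s>0$,
\begin{equation}
\tilde\Box u\ge 8u^3/b^2\qquad\hbox{wherever }u>0.\tag{3.9}
\end{equation}
The decay of $V$ at large $f$ has dropped out, and we can use a Keller-Osserman barrier~\cite{KO}. For $D_1<D$ put $w=bD_1/(D_1^2-\rho^2)$. This function increases with $\rho$, so
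\[
\tilde\Box w\le w_{,\rho\rho}+3w_{,\rho}/\rho=8w^3/b^2 .
\]

Suppose that $u(x)-w(x)=2\kappa>0$. For $\epsilon>0$ the function $u-w+\epsilon\ln\tilde N$ tends to $-\infty$ at $\rho=D_1$ and on the horizons. It therefore has an interior maximum at some point $y$ of the ball. Since $\tilde N$ is bounded above on the ball, $(u-w)(y)\ge\kappa$ for small $\epsilon$. At $y$, equations (3.8) and (3.9) give
\[
0\ge\tilde\Box(u-w+\epsilon\ln\tilde N)\ge8\kappa^3/b^2-\epsilon\max_{\rho\le D_1}(e^{2s}V),
\]
which is false for small $\epsilon$. If $y$ is a cut point, one applies the same argument after moving the origin of $\rho$ slightly along the geodesic to $y$, as in~\cite{Cal}. We conclude that $u(x)\le b/D_1$. Letting $D_1\to D$,
\begin{equation}
D\le4\left[\frac{\phi(x)\,\psi_x}{c\,V_x}\right]^{1/2}.\tag{3.10}
\end{equation}

\medskip\noindent{\it The physical frame.} The physical length of a curve is $\int e^{s/2}d\rho$, which could diverge although $D$ is finite. To control it, suppose more generally that
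\[
\vartheta_{,\rho}\le-\vartheta^2/d-Q,\qquad Q\ge s_{,\rho}^2/2c,
\]
on a finite interval $(0,D)$, for a constant $d>0$. Multiply by $\xi^2$, where $\xi$ has compact support, integrate by parts, and use $2\vartheta\xi\xi_{,\rho}-\vartheta^2\xi^2/d\le d\,\xi_{,\rho}^2$. The result is
\begin{equation}
\int_0^DQ\,\xi^2d\rho\le d\int_0^D\xi_{,\rho}^2\,d\rho .\tag{3.11}
\end{equation}
By approximation it holds for every Lipschitz $\xi$ that vanishes at both ends. We draw two consequences.

First put $\tau=-\ln(1-\rho/D)$ and $\xi=\sqrt{D-\rho}\;\zeta(\tau)$. Then (3.11) yields
\[
\int s_{,\tau}^2\zeta^2d\tau\le2cd\int(\zeta_{,\tau}^2+\tfrac14\zeta^2)\,d\tau .
\]
Take $\zeta=1$ on $[1,\tau_1]$, falling linearly to zero over the two adjacent unit intervals. This gives $\int_1^{\tau_1}s_{,\tau}^2d\tau\le\frac12cd\,(\tau_1+{\rm const})$. By the Cauchy-Schwarz inequality, $s(\tau_1)\le\sqrt{cd/2}\;\tau_1+{\rm const}$. Thus near the edge
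\begin{equation}
e^s\le{\rm const}\times(D-\rho)^{-\sqrt{cd/2}}.\tag{3.12}
\end{equation}

Next suppose that $d=3$ and $Q\ge V_1e^{2s}$ for a constant $V_1>0$. With $\xi=\rho(D-\rho)$, (3.11) gives $\int e^{2s}\xi^2d\rho\le D^3/V_1$. Also $\int\xi^{-2/3}d\rho=D^{-1/3}\,\Gamma(\frac13)^2/\Gamma(\frac23)<5.31\,D^{-1/3}$. H\"older's inequality now gives
\begin{equation}
\int_0^De^{s/2}d\rho\le\Big(\int e^{2s}\xi^2\Big)^{1/4}\Big(\int\xi^{-2/3}\Big)^{3/4}<3.5\,V_1^{-1/4}D^{1/2}.\tag{3.13}
\end{equation}

To apply these estimates, take curves from $x$ to the edge whose lengths tend to $D$. Join $x$ by shortest geodesics to points on them at distances tending to $D$. A subsequence converges to a geodesic that is minimizing for $0\le\rho<D$, and along which the distance to the edge is $D-\rho$. This geodesic leaves every compact set and satisfies (3.7). By (3.12) its physical length is finite if $\sqrt{3c/2}<2$, that is if $\omega>-21/16$. If $f$ is bounded, then $V$ has a positive lower bound and (3.13) makes the length finite for every $c$. We have proved the following.

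\medskip\noindent{\bf Theorem 1.} {\it Let $\omega>-3/2$. In every solution of the form (3.6), with or without regular horizons, the Einstein frame distance from an interior point to the edge obeys (3.10). In particular $(\Sigma,\tilde h)$ is never complete. If $\omega>-21/16$, or if $f$ is bounded, the physical space $(\Sigma,h)$ is not complete either.}
\medskip

There is no such theorem in GR, where the static patch of de Sitter space with $\chi=0$ is a counterexample. Accordingly (3.10) diverges as $\omega\to\infty$.

\subsection{Straight string}

For a single straight string we write
\[
g=N^2(-dt^2+e^{2Ht}dz^2)+dr^2+L^2d\theta^2,\qquad \chi^1+i\chi^2=fe^{ik\theta},\qquad {\cal D}_\theta\chi=iP\chi .
\]
Here $k\ge1$ is the winding number, $f\not\equiv0$ may now take either sign, and $P\equiv k$ for a global string. A prime means $d/dr$. Regularity on the axis requires $N=L'=1$, $N'=L=\phi'=0$, $\phi=\phi_0$, $P=k$ and $f\propto r^k$ there. With $e$ the gauge coupling, define
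\[
A=N^2L,\quad X=\tfrac12f'^2,\quad Y=\frac{P^2f^2}{2L^2},\quad K=X+Y,\quad B=\frac{P'^2}{2e^2L^2}.
\]
Then $T^r_r=X-Y+B-V$, and the field equations are
\begin{align}
(\phi AN'/N)'&=H^2\phi L+A\,[cK+B-(1-2c)V],\tag{3.14}\\
(\phi AL'/L)'&=A\,[cK-2Y-B-(1-2c)V],\tag{3.15}\\
(A\phi')'&=-2cA\,(K+2V),\tag{3.16}\\
(Af')'&=A\,(P^2f/L^2+dV/df),\qquad (N^2P'/L)'=e^2N^2f^2P/L,\tag{3.17}
\end{align}
together with the $rr$ constraint. The last equation is omitted for a global string. Let $[0,r_*)$ be the largest interval on which the solution is regular, with $N,L,\phi>0$ off the axis.

\medskip\noindent{\it Size.} By (3.3), $(A\psi')'<0$, so $\psi$ decreases from its value $\phi_0$ on the axis. Hence
\begin{equation}
\phi\le\phi_0,\qquad f^2<f_1^2\equiv2(2\omega+3)\phi_0 .\tag{3.18}
\end{equation}
So the field cannot run away, and $V\ge V_1\equiv V(f_1)>0$.

Put $\rho=\int\sqrt\phi\,dr$, with range $[0,D)$, and $\tilde L=\sqrt\phi\,L$. Then $\vartheta=\partial_\rho\ln(\tilde N^2\tilde L)$ satisfies (3.7) with $Q\ge V_1e^{2s}\ge V_1/\phi_0^2$. Using $\xi=\sin(\pi\rho/D_1)$ in (3.11) on any finite subinterval $(0,D_1)$, we get $D\le\sqrt3\,\pi\phi_0V_1^{-1/2}$. Equation (3.13) then gives
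\begin{equation}
r_*<8.2\,\sqrt{\phi_0/V(f_1)} .\tag{3.19}
\end{equation}

\medskip\noindent{\it Nature of the edge.} The invariant $R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$ is a positive combination of the squares of $N''/N$, $L''/L$, $N'L'/NL$ and $(N'^2-H^2)/N^2$. Suppose that it stays bounded as $r\to r_*$. Then $N$ and $L$ solve linear equations with bounded coefficients, so they and their first derivatives have finite limits.

By (3.16), $A\phi'$ is negative and decreasing. If $A(r_*)=0$, then $A\le{\rm const}\times(r_*-r)$, and $\phi$ would diverge logarithmically to $-\infty$. This flux argument is the one used in~\cite{DG,Bhat}. Therefore $N$ and $L$ are positive at $r_*$, and $\phi'$ is bounded away from zero there.

If also $\phi(r_*)>0$, then (3.18), (3.17) and (3.16) bound in turn $f$, the pair $(P,P')$, $f'$ and $\phi'$. The solution would then continue past $r_*$. So $\phi\to0$.

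Finally, the Euler-Lagrange equation for $\phi$ can be written as
\[
4\omega\,\Box\sqrt\phi+{\cal R}\sqrt\phi=0 .
\]
For $\omega\ne0$ this is a linear equation with bounded coefficients near $r_*$. Hence $(\sqrt\phi)'$ is bounded and $\phi'=2\sqrt\phi\,(\sqrt\phi)'\to0$, which is a contradiction.

\medskip\noindent{\it Light rays.} A radial ray has Einstein frame affine parameter $\tilde\ell=\int\tilde Nd\rho$, and physical affine parameter $\ell=\int e^sd\tilde\ell$. Neither depends on the time orientation, so we may follow the ray outwards with $t$ decreasing. The radial congruence has cross section $\tilde N\tilde Le^{Ht}$. By Raychaudhuri's equation and (3.4), its expansion obeys the inequality preceding (3.11), with $d=2$ and $\tilde\ell$ in place of $\rho$.

If $\tilde\ell$ had infinite range, the expansion could never be negative, and $\tilde N\tilde L$ would be non-decreasing. But $(\tilde N^2\tilde L)^{1/3}$ is concave in $\rho$ by (3.7), and so is bounded on $(0,D)$. Then $\tilde N$ would be bounded and $\tilde\ell$ would have finite range after all. Thus (3.12) applies with $d=2$, and $\ell$ is finite if $c<1$.

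\medskip\noindent{\bf Theorem 2.} {\it For every $\omega>-3/2$, a straight global or gauge string with a regular axis, static or inflating, obeys (3.18) and ends at a proper radius $r_*$ obeying (3.19). If $\omega\neq0$, the physical curvature is unbounded as $r\to r_*$. If $\omega=0$, either the curvature is unbounded or the effective Newton constant $1/(8\pi\phi)$ diverges. If $\omega>-1$, radial light rays reach $r_*$ at finite affine parameter.}

\subsection{Global string}

From now on $H=0$. A particle held at rest has outward proper acceleration $N'/N$, so the string attracts where $N'>0$ and repels where $N'<0$. We integrate (3.14) from the axis, using $1-2c=c(2\omega+1)$ and $(Aff')'=A(2K-\eta V)$. For either kind of string this gives the exact force law
\begin{align}
\phi A\frac{N'}{N}&=\int_0^rA\,\big[B+cK-c(2\omega+1)V\big]\,dr\tag{3.20}\\
&=\frac c2Aff'+\int_0^rA\Big[B+\frac c2(\eta-4\omega-2)V\Big]dr .\tag{3.21}
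\end{align}
No free constant appears. By (3.20), every string attracts at all radii when $\omega\le-1/2$. For any larger $\omega$, a global string with $K(0)<(2\omega+1)V(0)$ repels near the axis. Here $K(0)=f'(0)^2$ for $k=1$, and $K(0)=0$ for $k\ge2$.

We shall also need the $rr$ constraint. In terms of
\[
\beta=N'/N,\qquad\sigma=-\phi'/\phi>0,\qquad\Theta=A'/A,\qquad\alpha=2\beta-\sigma,
\]
it reads
\begin{equation}
\alpha\Theta=T^r_r/\phi+\tfrac12\omega\sigma^2+3\beta^2 .\tag{3.22}
\end{equation}

Now take a global string that obeys the cut off condition of~\cite{CV2}. That is, $f>0$ and $f'>0$ on $(0,R)$, and $f'(R)=0$, for some $R<r_*$. Assume that $\eta\le n$, with $n\ge2$, and that $\omega\ge(3n+2)/4$. In particular $c<1/6$. We show in three steps that the string repels throughout $(0,R]$.

\medskip\noindent{\it Step 1: a monotone quantity.} Let $J=L\Theta=A'/N^2$, so that $J(0)=1$. From (3.22),
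\begin{equation}
-\alpha\Theta\le(Y-X+V)/\phi .\tag{3.23}
\end{equation}
Adding twice (3.14) to (3.15), and then using (3.23), we find
\begin{equation}
\frac{J'}{L}=\frac{3cK-2Y-3(1-2c)V}{\phi}-\alpha\Theta\le-\frac{(1-3c)(K+2V)}{\phi}<0 .\tag{3.24}
\end{equation}
Thus $J$ decreases and $J\le1$.

\medskip\noindent{\it Step 2: a bound on the gradient.} Let $q=Lf'/f$, so that $q(0)=k$ and $X/Y=q^2/k^2$. Equation (3.17) gives
\begin{equation}
q'=\frac{k^2-q^2}{L}-2\beta q+\frac Lf\frac{dV}{df},\qquad f''-\frac{dV}{df}=\frac f{L^2}\,(k^2-qJ).\tag{3.25}
\end{equation}
At any point where $qJ>k^2$ we have $0<J\le1$. Hence $q>k$, $X>Y$, and $q'\le-2\beta q\le-\alpha q$. At such a point (3.23) and (3.24) give
\[
(qJ)'\le qL\Big(\frac{J'}{L}-\alpha\Theta\Big)\le\frac{qL}{\phi}\big[Y-X+V-(1-3c)(K+2V)\big]\le-\frac{qL}{\phi}(1-6c)V<0 .
\]
Since $qJ=k\le k^2$ on the axis, $qJ$ never exceeds $k^2$. By (3.25), $\frac12f'^2-V$ is then non-decreasing on $[0,R]$. It is negative at $R$, and so
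\begin{equation}
f'<\sqrt{2V}\qquad\hbox{on }[0,R].\tag{3.26}
\end{equation}
The condition $\eta\le n$ implies $V(v)\le V(f)(f/v)^n$ for $0<v\le f$. Therefore
\[
r\ge\int_0^f\frac{dv}{\sqrt{2V(v)}}\ge\frac{2f}{(n+2)\sqrt{2V(f)}} .
\]
Together with (3.26), this gives
\begin{equation}
ff'<(n+2)\,rV\qquad\hbox{on }(0,R].\tag{3.27}
\end{equation}

\medskip\noindent{\it Step 3: the sign of the force.} By (3.26), $K(0)<2V(0)<(2\omega+1)V(0)$, so $N'<0$ near the axis. Suppose that $N'$ has a first zero $r_1\le R$. On $(0,r_1)$ both $N$ and $J$ decrease. Thus $A'=JN^2$ decreases while it is positive, and does not become positive again afterwards. It follows that $A/r$ is non-increasing, and so $\int_0^{r_1}A\,dr\ge\frac12r_1A(r_1)$. Since $V$ is non-increasing in $r$, (3.27) gives
\[
(Aff')(r_1)<2(n+2)\int_0^{r_1}AV\,dr .
\]
Inserting this in (3.21) at $r_1$, we obtain
\[
0<\frac c2\,(3n+2-4\omega)\int_0^{r_1}AV\,dr\le0,
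\]
which is impossible.

\medskip\noindent{\bf Theorem 3.} {\it For $-3/2<\omega\le-1/2$, every static straight string, global or gauge, attracts at all radii, and the value $-1/2$ cannot be raised. If $\eta\le n$, $n\ge2$ and $\omega\ge(3n+2)/4$, every global string that obeys the cut off condition repels on the whole of $(0,R]$, whatever its winding number and field strength.}
\medskip

For any $\omega>-3/2$, (3.21) also shows that $N'(R)$ has exactly the sign of $\bar\eta-4\omega-2$, where $\bar\eta$ is the mean of $\eta$ over $(0,R)$ with weight $AV$.

In the weak field region we can locate the change of sign explicitly. To first order in $1/\phi_0$ we insert the flat space profile (2.1), for which $(k^2-p^2)f^2/r^2=nV$ and $V\propto r^{2p-2}$. Equation (3.20) then gives, for $\delta\ll r\ll R$,
\begin{equation}
\frac{N'}{N}\simeq\frac{\omega_c-\omega}{2\omega+3}\,\frac{rV}{p\,\phi_0},\qquad
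\omega_c=\frac n4\,\frac{k^2+p^2}{k^2-p^2}-\frac12 .\tag{3.28}
\end{equation}
For $k=1$ this is $\omega_c=n(n+2)/[4(n+4)]$, which equals $1/3$ for $n=2$. The limit $\omega\to\infty$ reproduces the force found in~\cite{CV2}. Since $\omega_c$ grows as $n/4$, the weak field result indicates that the bound in Theorem 3 has the right order in $n$.

\subsection{Gauge string}

Substituting $\beta=\frac12(\alpha+\sigma)$ in (3.22), we get
\begin{equation}
\alpha\,\Big(\Theta-\frac32\sigma\Big)=\frac{T^r_r}{\phi}+\frac{\sigma^2}{4c}+\frac34\alpha^2,\qquad \Theta-\frac32\sigma=\big[\ln(\phi^{3/2}A)\big]'.\tag{3.29}
\end{equation}
Because $\sigma>0$, the right side of the first equation is strictly positive wherever $T^r_r\ge0$. If $(\phi^{3/2}A)'\ge0$ at such a point, then $\alpha>0$, and so $\beta>\sigma/2>0$. If $T^r_r\ge0$ on a whole interval $(0,r]$, neither factor on the left can vanish there. The second factor is positive near the axis, so both remain positive.

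\medskip\noindent{\bf Theorem 4.} {\it For every $\omega>-3/2$, a static straight gauge string attracts at each radius where $T^r_r\ge0$ and $(\phi^{3/2}N^2L)'\ge0$. If $T^r_r\ge0$ on all of $(0,r]$, the second condition holds automatically.}
\medskip

Both conditions hold in the weak field region described by (2.2). The repulsive gauge strings proposed for that region in~\cite{Sen} therefore cannot have a regular axis. To first order in $1/\phi_0$, equations (3.29) and (3.16) give $\alpha\simeq a^2/(2\phi_0r)$ and $\sigma\simeq ca^2\ln(r/r_c)/(\phi_0r)$. The length $r_c$ is fixed by the core through $\frac12a^2\ln(r/r_c)\simeq\int_0^r(K+2V)\,r\,dr>0$. Hence
\begin{equation}
\frac{N'}{N}\simeq\frac{a^2}{4\phi_0r}\left[1+\frac{2\ln(r/r_c)}{2\omega+3}\right].\tag{3.30}
\end{equation}
The BD field adds to the attraction found in GR.

\section{Conclusion}

In BD theory the runaway field and the gravitational scalar are tied together by (3.3). Around a straight string this bounds $f$, keeps the potential energy away from zero, and forces a singularity within the radius (3.19). Expansion along the string cannot turn that singularity into a horizon for any finite $\omega>-3/2$. Theorem 1 shows that the obstruction does not come from cylindrical symmetry, since no static arrangement of global defects and no parallel array of strings avoids it. The theorem also covers a positive cosmological constant, by taking $V$ constant and $\chi=0$. For static solutions it thus extends the result of~\cite{Bhat} to spaces with no axial symmetry and no enclosing horizon.

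The sign of the force is decided by $\omega$ and by the string profile. Global strings do attract for small $\omega$. However, solar system tests require $\omega\gtrsim4\times10^4$~\cite{Cass}. For such values and any realistic $n$, a global string with the cut off condition repels out to $R$, and a gauge string attracts in its gradient dominated region.

Some questions remain open. Without axial symmetry we have proved incompleteness but not curvature blow-up. In that setting, for $-3/2<\omega\le-21/16$ and unbounded $f$, the result is established only in the Einstein frame. Gauge strings have been treated only when they are parallel, and the constant $(3n+2)/4$ is not claimed to be optimal. Our results do not exclude regular strings with a more general time dependence, in which $\phi$ itself evolves. That is the natural next case to examine.

\begin{thebibliography}{99}
\bibitem{Kibb} T.W.B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
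\bibitem{VS} A. Vilenkin and E.P.S. Shellard, {\it Cosmic Strings and Other Topological Defects} (Cambridge University Press, 1994).
\bibitem{CV1} I. Cho and A. Vilenkin, hep-th/9808090.
\bibitem{CV2} I. Cho and A. Vilenkin, Gravitational field of vacuumless defects, gr-qc/9810049.
\bibitem{Greg} R. Gregory, Phys. Rev. D {\bf 54}, 4955 (1996).
\bibitem{BD} C. Brans and R.H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).
\bibitem{Sen} A.A. Sen, Vacuumless cosmic strings in Brans-Dicke theory, gr-qc/9912053.
\bibitem{DG} O. Dando and R. Gregory, Dilatonic global strings, gr-qc/9802015.
\bibitem{Bhat} S. Bhattacharya, K.F. Dialektopoulos, A.E. Romano and T.N. Tomaras, Brans-Dicke theory with $\Lambda>0$: black holes and large scale structures, arXiv:1505.02375.
\bibitem{Reir} M. Reiris, On static solutions of the Einstein-scalar field equations, arXiv:1507.04570.
\bibitem{Case} J.S. Case, Pacific J. Math. {\bf 248}, 277 (2010).
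\bibitem{CFMR} G. Colombo, A. Freitas, L. Mari and M. Rigoli, Some splitting and rigidity results for sub-static spaces, arXiv:2412.05238.
\bibitem{FHR} P.G. Ferreira, C.T. Hill and G.G. Ross, Phys. Rev. D {\bf 95}, 043507 (2017).
\bibitem{Qian} Z. Qian, Quart. J. Math. {\bf 48}, 235 (1997).
\bibitem{KO} J.B. Keller, Comm. Pure Appl. Math. {\bf 10}, 503 (1957); R. Osserman, Pacific J. Math. {\bf 7}, 1641 (1957).
\bibitem{Cal} E. Calabi, Duke Math. J. {\bf 25}, 45 (1958).
\bibitem{Cass} B. Bertotti, L. Iess and P. Tortora, Nature {\bf 425}, 374 (2003).
\end{thebibliography}

\end{document}
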